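\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title{Extremal Type II $\Z/4\Z$-codes of length 88}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 94B05; Secondary 11H71}
\keywords{extremal self-dual code, Euclidean weight, residue code,
Fano plane, even unimodular lattice}

\begin{document}

\begin{abstract}
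We construct Type~II $\Z/4\Z$-codes of length $88$ and minimum
Euclidean weight $32$. These are the longest extremal Type~II
$\Z/4\Z$-codes known, and they leave $72$ as the only undecided
length below $96$. Their residue code has eleven blocks of length
eight, indexed by the points of two Fano planes that share a line.
Its only words of weight at most $24$ are unions of blocks, so
extremality follows from a property of a graph on eleven vertices.
More than $10^{14}$ inequivalent codes arise in this way.
Indexing the blocks by the edges of $K_5$ gives a non-free extremal
code of length $80$. The proofs use no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Finding the self-dual codes of largest minimum weight in each length
is a basic problem of coding theory, closely tied to lattices and
modular forms. Over $\Z/4\Z$ the weight suited to lattices is the
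\emph{Euclidean weight}, to which the entries $0,1,2,3$ contribute
$0,1,4,1$. A self-dual $\Z/4\Z$-code is of \emph{Type~II} if all its
Euclidean weights are divisible by eight. Such codes exist exactly in
the lengths divisible by eight, and Construction~A turns them into
even unimodular lattices. For example, the lifted Golay code gives
the Leech lattice \cite{BSC}.

Bonnecaze, Sol\'e, Bachoc and Mourrain \cite{BSBM} (see also
\cite{HSG}) proved that the minimum Euclidean weight of a Type~II
$\Z/4\Z$-code $\mathcal C$ of length $n$ satisfies
\begin{equation}\label{eq:bound}
d_E(\mathcal C)\le 8\left\lfloor\frac n{24}\right\rfloor+8.
\end{equation}
The code is \emph{extremal} if equality holds. The existence problem
asks for the lengths in which this happens.

Examples in all lengths up to $48$ were found in the 1990s, mainly
among lifted quadratic residue codes and double circulant codes
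\cite{BSC,PQ,BSBM,CalS}. Harada added the lengths $56$ and $64$
\cite{Harada5664}. In the next three lengths, $72$, $80$ and $88$,
the bound is $32$. Kiermaier and Wassermann showed by computer that
the lifted extended quadratic residue code of length $80$ attains it
\cite{KW}. There is no quadratic residue code to lift in length $88$,
and to our knowledge no extremal example was known in that length or
in any greater one. Length $72$ is also open
\cite[Remark~9]{Harada72}.

More is known about lattices. Even unimodular lattices of minimum
eight were constructed in rank $80$ by Bachoc and Nebe \cite{BN}, in
rank $72$ by Nebe \cite{Nebe}, and recently in rank $88$ by Sakamoto
\cite{Sakamoto}. Orthogonal frames in Nebe's lattice give extremal
Type~II $\Z/2k\Z$-codes of length $72$ for every $k\ge4$
\cite{HM,Harada72}. This method does not reach $\Z/4\Z$, because a
lattice of minimum eight contains no frame of norm four. One needs
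instead a lattice that has such a frame and no other short vectors.

We settle the existence problem in length $88$.

\begin{maintheorem}
There exist extremal Type~II $\Z/4\Z$-codes of length $88$.
More precisely, there are more than $10^{14}$ inequivalent such codes
of type $4^{23}2^{42}$. Consequently, there is an even unimodular
lattice of rank $88$ whose only nonzero vectors of norm less than
eight are $88$ mutually orthogonal pairs of norm four.
\end{maintheorem}

The main step is to find a binary residue code with very few words
of small weight. We use blocks of length eight indexed by a set of
points in a binary projective space. This is a generalized
concatenated code in the sense of Blokh and Zyablov \cite{BZ}. For
three collinear points it is Turyn's construction of the Golay code
\cite[Chapter~18]{MS}, and Quebbemann \cite{Quebbemann} used a
related construction with many blocks for lattices. Three collinear
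points might be expected to produce dual words of weight six. A
parity relation prevents this, and the same relation raises the
weights in the code itself (Lemmas~\ref{lem:dual}
and~\ref{lem:weights}). For two Fano planes through a common line,
every word of weight at most $24$ is then a union of blocks
(Proposition~\ref{prop:residue}).

It remains to lift this code to $\Z/4\Z$. The behaviour of a lift on
unions of blocks is recorded by a graph on eleven vertices, and a
suitable graph forces extremality (Theorem~\ref{thm:88}). The rest of
the lift is arbitrary, which accounts for the number of codes
(Theorem~\ref{thm:count}).

With ten blocks, further words of small weight appear, but they can
still be treated by hand. This gives an extremal code of length $80$
and type $4^{25}2^{30}$ (Theorem~\ref{thm:80}). It is not free, so it
is inequivalent to the code of \cite{KW}. We do not settle
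length~$72$.

\subsection*{Use of computation}
All finite checks are carried out in the text, and no computer
calculation was used. The only result quoted in the proofs, apart
from standard facts about Construction~A, is the bound
\eqref{eq:bound}.

\section{Block Construction}\label{sec:blocks}

We identify a binary word with its support. We write $|c|$ for its
weight, $cc'$ for the coordinatewise product, and $\one$ for the
all-ones word. Integers occurring in equations over $\F_2$ are read
modulo two.

The coordinates of a single block are indexed by $\F_8$. Let
$\Tr:\F_8\to\F_2$ be the trace. For $\beta\in\F_2$ and $m,t\in\F_8$,
define a word of length eight by
\[
[\beta,m,t](x)=\beta+\Tr(mx+tx^6).
\]

\begin{lemma}\label{lem:block}
Every word of even weight on $\F_8$ is uniquely of the form
$[\beta,m,t]$, and
\begin{equation}\label{eq:block-ip}
[\beta,m,t]\cdot[\beta',m',t']=\Tr(mt'+m't).
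\end{equation}
If $(m,t)\ne(0,0)$, then $[\beta,m,t]$ has weight four when
$\Tr(mt)=0$, and weight two or six when $\Tr(mt)=1$.
\end{lemma}
\begin{proof}
For $x\ne0$ we have $x^6=x^{-1}$. The sum of $x^r$ over
$\F_8^\times$ is one if $7\mid r$ and zero otherwise. For
$0\le i,j\le2$, neither $2^i$ nor $2^i+2^j$ is divisible by seven,
and $2^i-2^j$ is divisible by seven only when $i=j$. Expanding the
traces therefore gives \eqref{eq:block-ip}.

Pairing with $[1,0,0]$ shows that all these words have even weight.
By \eqref{eq:block-ip}, the word $[\beta,m,t]$ is constant only if
$m=t=0$. Thus the parametrization is injective, and its image has
dimension seven.

The words $\Tr(mx)$ and $\Tr(tx^6)$ have weight zero or four, and
their inner product is $\Tr(mt)$. Hence
\begin{equation}\label{eq:block-weight}
\bigl|[\beta,m,t]\bigr|\equiv2\Tr(mt)\pmod4,
\end{equation}
which proves the last assertion.
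\end{proof}

Now let $\Omega$ be a set of $N\ge3$ nonzero vectors that span a
binary vector space $U$ and have sum zero. A \emph{line} of $\Omega$
is a set of three of its points with sum zero. Let $\mathcal F$ be an
$\F_8$-space of $\F_2$-linear maps $U\to\F_8$. We take one block for
each point of $\Omega$, and define
\[
C(\Omega,\mathcal F)=
\Bigl\{\bigl([b_p,f(p),t]\bigr)_{p\in\Omega}:
b\in\F_2^\Omega,\ f\in\mathcal F,\ t\in\F_8\Bigr\}.
\]
This binary code has length $8N$ and dimension
$N+3\dim\mathcal F+3$. The words with $f=0$ and $t=0$ form the
subcode $B$ of unions of blocks, which contains $\one$. We use the
letter $b$ both for a subset of $\Omega$ and for the corresponding
word of $B$, and we write $\#b$ for the number of its blocks.

To control the dual code, we require that the lines account for all
short relations among the evaluations of $\mathcal F$:
\begin{itemize}
\item[(R)] If $s\in\F_8^\Omega$ has one, two or three nonzero entries
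and $\sum_ps_pf(p)=0$ for all $f\in\mathcal F$, then the support of
$s$ is a line, on which $s$ is constant.
\end{itemize}

\begin{lemma}\label{lem:dual}
The code $C=C(\Omega,\mathcal F)$ is doubly even. If
\textup{(R)} holds, then $C^\perp$ has minimum weight eight.
\end{lemma}
\begin{proof}
By \eqref{eq:block-weight}, the weight of a word of $C$ is congruent
modulo four to $2\Tr\bigl(t\sum_pf(p)\bigr)$. This vanishes because
the points of $\Omega$ have sum zero.

A word $y\in C^\perp$ is orthogonal to $B$, so its blocks have the
form $[\beta_p,m_p,s_p]$. By \eqref{eq:block-ip}, and because
$\mathcal F$ is an $\F_8$-space, the remaining conditions on $y$ are
\begin{equation}\label{eq:dual}
\sum_pm_p=0,\qquad
\sum_ps_pf(p)=0\quad(f\in\mathcal F).
\end{equation}
Suppose that $0<|y|<8$. Then $y$ has at most three nonzero blocks.
If $s=0$, each nonzero block has weight four or eight. So there is
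just one, and it has $m_p\ne0$, contrary to \eqref{eq:dual}.

If $s\ne0$, then (R) shows that $s$ takes a constant value $a\ne0$ on
a line $\{p,q,r\}$. These are the only nonzero blocks of $y$, and
each has weight two. By Lemma~\ref{lem:block},
\[
\Tr(am_p)=\Tr(am_q)=\Tr(am_r)=1.
\]
This is impossible, since $m_p+m_q+m_r=0$.

Finally, placing $[0,1,0]$ in two blocks gives a word of $C^\perp$ of
weight eight.
\end{proof}

The weights of $C$ itself depend on how $\Omega$ meets the
hyperplanes of $U$.

\begin{lemma}\label{lem:weights}
Suppose that every linear form $U\to\F_2$ takes the value one on at
most $w$ points of $\Omega$. Then every word of
$C(\Omega,\mathcal F)$ with $t\ne0$ has weight at least $4N-2w$.
A word with $t=0$ has weight
\[
4\,\#\supp f+8\,\#(b\setminus\supp f),
\]
where $\supp f=\{p\in\Omega:f(p)\ne0\}$.
\end{lemma}
\begin{proof}
If $t\ne0$, every block has weight at least two. It has weight four
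unless the linear form $p\mapsto\Tr(tf(p))$ takes the value one
there. If $t=0$, the block at $p$ has weight four when $f(p)\ne0$ and
is constant otherwise.
\end{proof}

For length $88$ we want $N=11$ and $w=8$. Let $U=\F_2^4$, with basis
$e_1,e_2,e_3,e_4$, and take the union of two Fano planes,
\[
\Omega=\bigl(\langle e_1,e_2,e_3\rangle\cup
\langle e_1,e_2,e_4\rangle\bigr)\setminus\{0\}.
\]
These eleven points have sum zero, since this is true of each plane
and of their common line. The third plane through that line,
\[
\Pi=\langle e_1,e_2,e_3+e_4\rangle,
\]
contains no further point of $\Omega$. We use $\Pi$ to discard the
maps $f$ of small support. Fix a basis $\xi_1,\xi_2,\xi_3$ of $\F_8$
over $\F_2$, and let $\mathcal F$ consist of the linear maps
$f:U\to\F_8$ with
\begin{equation}\label{eq:F}
\xi_1f(e_1)+\xi_2f(e_2)+\xi_3f(e_3+e_4)=0.
\end{equation}
Put $C_{88}=C(\Omega,\mathcal F)$.

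\begin{proposition}\label{prop:residue}
The pair $(\Omega,\mathcal F)$ satisfies \textup{(R)}. The code
$C_{88}$ is doubly even of dimension $23$, its dual has minimum
weight eight, and every word of $C_{88}\setminus B$ has weight at
least $28$.
\end{proposition}
\begin{proof}
The space $\mathcal F$ has dimension three over $\F_8$, so $C_{88}$
has dimension $11+9+3=23$. The annihilator of $\mathcal F$ in
$\F_8\otimes U$ is spanned by
\[
\xi=\xi_1\otimes e_1+\xi_2\otimes e_2+\xi_3\otimes(e_3+e_4).
\]
Let $s$ be as in (R). Then $\sum_ps_p\otimes p=\lambda\xi$ for some
$\lambda\in\F_8$. Suppose that $\lambda\ne0$. As the $\lambda\xi_i$
are independent over $\F_2$, the span of the support of $s$ contains
$\Pi$. The support has at most three points, so it is a basis of
$\Pi$. But $\Pi\cap\Omega$ is only a line.

Hence $\sum_ps_p\otimes p=0$. The support of $s$ is then linearly
dependent over $\F_2$, so it is a line $\{p,q,p+q\}$. Comparing the
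coefficients of $p$ and $q$ shows that $s$ is constant on it. Thus
(R) holds, and Lemma~\ref{lem:dual} applies.

A linear form takes the value one on at most four points of each Fano
plane. By Lemma~\ref{lem:weights}, the words with $t\ne0$ have weight
at least $44-16=28$.

Now let $t=0$ and $f\ne0$. If $\ker f$ has dimension at most two, it
contains at most three points of $\Omega$. If it has dimension three,
then $f$ is a scalar multiple of a linear form $U\to\F_2$. In that
case \eqref{eq:F} forces $\ker f=\Pi$, which again contains three
points of $\Omega$. Hence $\#\supp f\ge8$, and the word has weight at
least $32$.
\end{proof}

\section{Extremal Lifting}\label{sec:lifting}

Let $C$ be a doubly even code that contains $\one$ and has length
$n\equiv0\pmod8$. By a \emph{lift} of $C$ we mean a Type~II
$\Z/4\Z$-code $\mathcal C$ that contains $\one$ and reduces to $C$
modulo two. Every word over $\Z/4\Z$ is uniquely $c+2y$, where $c$
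and $y$ have entries $0$ and $1$. Its Euclidean weight is
\begin{equation}\label{eq:euclid}
|c|+4\,|y\setminus c|.
\end{equation}
Self-duality shows that $2y\in\mathcal C$ exactly when
$y\in C^\perp$. For fixed $c\in C$, the words $y$ with
$c+2y\in\mathcal C$ therefore form a coset of $C^\perp$, and the lift
is described by the function
\[
\sigma_{\mathcal C}:C\times C\longrightarrow\F_2,\qquad
\sigma_{\mathcal C}(c,c')=y\cdot c'
\quad\text{for }c+2y\in\mathcal C.
\]

Let $C'$ be a subcode of $C$ containing $\one$. Call a function
$\sigma:C'\times C'\to\F_2$ \emph{admissible} if it is linear in its
second argument and satisfies
\begin{gather}
\sigma(c+c',c'')=\sigma(c,c'')+\sigma(c',c'')+|cc'c''|,
\label{eq:cocycle}\\
\sigma(c,c)=|c|/4,\qquad \sigma(\one,c)=0.\label{eq:diagonal}
\end{gather}
Similar identities define the factor sets of Griess's code loops
\cite{Griess}. The next lemma is a form of the standard
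parametrization of self-dual $\Z/4\Z$-codes with a given residue code
\cite{CS,Gaborit,Rains}. We include a proof because we need to
prescribe a lift on a subcode.

\begin{lemma}\label{lem:lift}
For every lift $\mathcal C$, the function $\sigma_{\mathcal C}$ is
admissible. Conversely, every admissible function on $C'$ is the
restriction of $\sigma_{\mathcal C}$ for some lift $\mathcal C$
of~$C$.
\end{lemma}
\begin{proof}
Adding $c$ and $c'$ over $\Z/4\Z$ gives their binary sum plus $2cc'$,
which proves \eqref{eq:cocycle}. If $c+2y\in\mathcal C$, then $|y|$
is even by orthogonality to $\one$. Since \eqref{eq:euclid} is
divisible by eight, we get
$y\cdot c\equiv|y\setminus c|\equiv|c|/4\pmod2$. Also
$\sigma_{\mathcal C}(\one,c)=0$, because $\one\in\mathcal C$.

Conversely, let $\sigma$ be admissible on $C'$. Expanding
$\sigma(c+c',c+c')$ gives
\[
\sigma(c,c')+\sigma(c',c)=|cc'|/2.
\]
Extend a basis $c_1=\one,c_2,\ldots,c_r$ of $C'$ to a basis
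$c_1,\ldots,c_k$ of $C$. Put $s_{ij}=\sigma(c_i,c_j)$ for $i,j\le r$.
For the other pairs, let $s_{ij}$ be $0$, $|c_i|/4$ or $|c_ic_j|/2$
according as $i<j$, $i=j$ or $i>j$. Then, for all $i$ and $j$,
\[
s_{ij}+s_{ji}=|c_ic_j|/2,\qquad
s_{ii}=|c_i|/4,\qquad s_{1i}=s_{i1}=0.
\]
Choose binary words $y_i$ with $y_i\cdot c_j=s_{ij}$, taking $y_1=0$.
The displayed relations say that the words $c_i+2y_i$ are mutually
orthogonal and have Euclidean weights divisible by eight. The same
remains true when the words of $2C^\perp$ are added to the list,
since $\one\in C$. The Euclidean weight modulo eight is additive on
orthogonal words, so these words generate a self-orthogonal code
$\mathcal C$ with all Euclidean weights divisible by eight. It has at
least $2^k2^{n-k}$ words, and is therefore a lift.

The functions $\sigma_{\mathcal C}$ and $\sigma$ agree on pairs of
basis vectors of $C'$. By \eqref{eq:cocycle} and linearity in the
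second argument, they agree on $C'\times C'$.
\end{proof}

To bound \eqref{eq:euclid} from below, we test $y$ against words of
$C$ that avoid $c$. If $c+2y\in\mathcal C$ and $c'\in C$, then
\begin{equation}\label{eq:test}
(y\setminus c)\cdot c'=\sigma_{\mathcal C}(c,c')
\qquad\text{whenever }cc'=0.
\end{equation}
Only residues of small weight need to be tested.

\begin{lemma}\label{lem:criterion}
Suppose that $C^\perp$ has minimum weight eight, and that every word
$c+2y$ of a lift $\mathcal C$ with $0<|c|\le24$ has Euclidean weight
greater than $24$. Then $d_E(\mathcal C)=32$.
\end{lemma}
\begin{proof}
The nonzero words with $c=0$ have minimum Euclidean weight $32$. All
other words have Euclidean weight greater than $24$ and divisible by
eight.
\end{proof}

In $C_{88}$, the residues to be tested are the unions of at most
three blocks. We test them against the remaining blocks, using the
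following graph. Call a vertex \emph{odd} for a set $b$ of vertices
if it lies outside $b$ and has an odd number of neighbours in $b$.

\begin{lemma}\label{lem:graph}
There is a graph $G$ on eleven vertices, with all degrees even, in
which every set of one, two or three vertices has at least six, four
or one odd vertices, respectively.
\end{lemma}
\begin{proof}
Let $H$ be the $4$-regular graph with vertices $u_i,v_i$ and edges
\[
u_iu_{i+1},\qquad v_iv_{i+2},\qquad u_iv_i,\qquad u_iv_{i+1}
\qquad(i\in\Z/5\Z).
\]
For distinct vertices $p,q$, let $\nu(p,q)$ be the number of paths of
length one or two between them. Then
\[
\nu(u_0,u_1)=\nu(v_0,v_1)=2,\qquad
\nu(u_0,u_2)=\nu(v_0,v_2)=1.
\]
Moreover, $\nu(u_0,v_j)=2$ for every $j$. Indeed, among the paths
from $u_0$ to the $v_j$, those using an edge $u_iv_i$ end once at
each of $v_0,v_{\pm1},v_{\pm2}$, and those using an edge $u_iv_{i+1}$
likewise end once at each $v_j$. By rotation, $\nu$ takes only the
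values one and two. Of the eight vertices other than $p$ and $q$, the
number adjacent to exactly one of them is therefore
\begin{equation}\label{eq:four-six}
8-2\nu(p,q)\in\{4,6\}.
\end{equation}
This number is the same in the complement of $H$.

Let $G$ be the complement of $H$ together with a vertex $\infty$
joined to all the others. Its degrees are six and ten, which settles
single vertices. A pair $\{p,q\}$ not containing $\infty$ has at
least four odd vertices by \eqref{eq:four-six}. For $\{\infty,p\}$,
the four neighbours of $p$ in $H$ are odd. The vertex $\infty$ is odd
for every triple not containing it. For $\{\infty,p,q\}$, the
vertices not counted in \eqref{eq:four-six} are odd, and there are at
least two of them.
\end{proof}

Identify the vertices of $G$ with $\Omega$ in any way, and let $A$ be
its adjacency matrix over $\F_2$.

\begin{theorem}\label{thm:88}
The code $C_{88}$ has a lift $\mathcal C$ satisfying
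\begin{equation}\label{eq:prescribed}
\sigma_{\mathcal C}(b,b')=\sum_{p,q\in\Omega}A_{pq}b_pb'_q
\qquad(b,b'\in B).
\end{equation}
Every such lift is an extremal Type~II code of type $4^{23}2^{42}$.
\end{theorem}
\begin{proof}
The right side of \eqref{eq:prescribed} is an alternating bilinear
form. It vanishes for $b=\one$, since the degrees of $G$ are even.
All words of $B$, and all their products, have weight divisible by
eight. Hence the form is admissible, and Lemma~\ref{lem:lift}
provides a lift. Its type is determined by $\dim C_{88}=23$.

Let $c+2y\in\mathcal C$ with $0<|c|\le24$. By
Proposition~\ref{prop:residue}, the word $c$ is a union $b$ of one,
two or three blocks. Apply \eqref{eq:test} with $c'$ a single block
outside $b$. It shows that $y\setminus c$ meets every block that is
odd for $b$. By Lemma~\ref{lem:graph}, the Euclidean weight of $c+2y$
is at least
\[
8+4\cdot6,\qquad16+4\cdot4,\qquad24+4\cdot1
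\]
in the three cases. Lemma~\ref{lem:criterion} gives
$d_E(\mathcal C)=32$, which is the bound \eqref{eq:bound}.
\end{proof}

\begin{corollary}\label{cor:lattice}
There is an even unimodular lattice of rank $88$ whose only nonzero
vectors of norm less than eight are $88$ mutually orthogonal pairs of
norm four.
\end{corollary}
\begin{proof}
For $\mathcal C$ as in Theorem~\ref{thm:88}, the lattice
$\frac12\{a\in\Z^{88}:a\bmod4\in\mathcal C\}$ is even and unimodular
\cite{BSBM}. If $a\not\equiv0\pmod4$, then $a/2$ has norm at least
$d_E(\mathcal C)/4=8$. The remaining vectors form $2\Z^{88}$.
\end{proof}

\section{Inequivalent Lifts}\label{sec:count}

Two $\Z/4\Z$-codes are \emph{equivalent} if a signed permutation of
the coordinates carries one to the other. Condition
\eqref{eq:prescribed} leaves most of the lift free. To count the
resulting equivalence classes, we first bound the symmetry of the
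residue code.

\begin{lemma}\label{lem:aut}
We have $|\Aut(C_{88})|\le11!\,(8!)^3<2^{72}$.
\end{lemma}
\begin{proof}
The blocks are the only words of weight eight, so every automorphism
permutes them. Choose three points of $\Omega$ that do not form a
line. By (R), evaluation at these points is injective on the
three-dimensional space $\mathcal F$. A word of $C_{88}$ that
vanishes on the three corresponding blocks therefore lies in $B$.

Suppose that an automorphism $g$ preserves every block and fixes
these three blocks pointwise. Then $g(c)+c\in B$ for all
$c\in C_{88}$. By (R) and Lemma~\ref{lem:block}, the restriction of
$C_{88}$ to any block is the full even-weight code. Thus $g$ sends
each two-element subset of a block to itself or to its complement in
the block. The complement has six elements, so $g$ preserves every
such subset and is the identity. The bound follows.
\end{proof}

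\begin{theorem}\label{thm:count}
The lifts in Theorem~\ref{thm:88} fall into at least
$2^{49}>10^{14}$ equivalence classes.
\end{theorem}
\begin{proof}
Fix one such lift $\mathcal C$. Let $\varphi$ be an alternating
bilinear form on $C_{88}/\langle\one\rangle$ whose restriction to
$B/\langle\one\rangle$ is zero. Then $\sigma_{\mathcal C}+\varphi$ is
admissible and satisfies \eqref{eq:prescribed}. The two quotients
have dimensions $22$ and $10$, so Lemma~\ref{lem:lift} gives
\[
2^{\binom{22}2-\binom{10}2}=2^{186}
\]
distinct extremal lifts.

An equivalence between two of them consists of an element of
$\Aut(C_{88})$ followed by negation on a set $z$ of coordinates. It
sends $\one$ to $\one+2z$. Both lifts contain $\one$, so
$z\in C_{88}^\perp$, leaving $2^{65}$ choices for $z$. By
Lemma~\ref{lem:aut}, each equivalence class contains at most
$2^{72+65}=2^{137}$ of our lifts.
\end{proof}

Together with Theorem~\ref{thm:88} and Corollary~\ref{cor:lattice},
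this proves the main theorem.

\section{A Code of Length 80}\label{sec:80}

For ten blocks, Lemma~\ref{lem:weights} gives weight $28$ when $w=6$.
This is the smallest number of blocks for which it can do so. A
linear form takes the value one on $N/2$ points on average, so
$4N-2w\le3N$.

Let $U$ be the space of even subsets of $\Z/5\Z$, and let $\Omega$
consist of the ten edges of the complete graph on $\Z/5\Z$. Let
$\mathcal F$ be the space of all linear maps $U\to\F_8$, and put
$C_{80}=C(\Omega,\mathcal F)$. For a set $S$ of vertices, the
\emph{cut} $\delta S$ is the set of edges with exactly one end in
$S$. The cuts are spanned by the \emph{stars} $d_v=\delta\{v\}$,
subject only to the relation $\sum_vd_v=0$.

Fix a basis $x_1,x_2,x_3$ of the linear forms $\F_8\to\F_2$. For a
linear form $\ell$ and a cut $d$, let $\ell d$ be the word that
equals $\ell$ on the blocks of $d$ and vanishes elsewhere. The words
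of $C_{80}$ with $t=0$ form the subcode
\[
C'=\{b+x_1u_1+x_2u_2+x_3u_3:b\in B,\ u_1,u_2,u_3\text{ cuts}\}.
\]

\begin{lemma}\label{lem:light}
The code $C_{80}$ is doubly even of dimension $25$, and its dual has
minimum weight eight. Its nonzero words of weight at most $24$ have
the form $b+\ell d$, with $\ell\ne0$, in one of the following cases:
\begin{enumerate}
\item $d=\varnothing$ and $1\le\#b\le3$;
\item $d$ is a star and $\#(b\setminus d)\le1$;
\item $d=\delta P$ for a pair $P$ of vertices, and $b\subseteq d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every vertex has degree four, so $\Omega$ has sum zero. The
annihilator of $\mathcal F$ is zero, so (R) follows as in
Proposition~\ref{prop:residue}, and Lemma~\ref{lem:dual} applies. The
support in $\Omega$ of a linear form $U\to\F_2$ is a cut, which has
at most six edges. Hence the words with $t\ne0$ have weight at least
$28$.

Each $f\in\mathcal F$ has the form $\{i,j\}\mapsto m_i+m_j$ with
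$m_i\in\F_8$. If the $m_i$ take at least three values, then
$\#\supp f\ge7$, and the weight is again at least $28$. Otherwise $f$
is constant on a cut and zero elsewhere, and the list follows from
Lemma~\ref{lem:weights}.
\end{proof}

We must now prescribe the lift on all of $C'$. For two sets of edges,
or two sets of vertices, let $\ip{\cdot}{\cdot}$ denote the parity of
their intersection. Let $\partial b$ be the set of vertices of odd
degree in the edge set $b$. Define a linear map $\rho$ from edge sets
to even vertex sets by
\[
\rho\{i,i+1\}=\{i-1,i+2\},\qquad \rho\{i,i+2\}=\varnothing.
\]
Writing $ij$ for $\{i,j\}$, its nonzero values on edges are
\[
\begin{array}{c|ccccc}
g&01&12&23&34&04\\ \hline
\rho g&24&03&14&02&13
\end{array}
\]
Put $X(b,\delta S)=\ip{\rho b}S$. This is well defined because
$\rho b$ has even size. Let $\psi$ be the alternating form on cuts
for which $\psi(d_i,d_j)=1$ exactly when $j=i\pm2$. It is well
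defined because $\sum_j\psi(d_i,d_j)=0$.

For $c=b+\sum_kx_ku_k$ and $c'=b'+\sum_kx_ku_k'$, set
\begin{equation}\label{eq:sigma80}
\begin{aligned}
\sigma(c,c')={}&\ip{u_1u_2}{u_3'}+\ip{u_1u_3}{u_2'}
+\ip{u_2u_3}{u_1'}+\sum_{k\le l}\ip{u_k}{u_l'}\\
&+\ip{\partial b}{\partial b'}+X(b,u_1')+X(b',u_1)+\psi(u_1,u_1').
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:sigma80}
The function $\sigma$ is admissible on $C'$. If
$\ell=\sum_k\mu_kx_k\ne0$ and $\varepsilon=\mu_1$, then
\begin{equation}\label{eq:rank-one}
\begin{aligned}
\sigma(b+\ell d,b'+\ell d')={}&
\ip{\partial b}{\partial b'}+\ip d{d'}\\
&+\varepsilon\bigl(X(b,d')+X(b',d)+\psi(d,d')\bigr).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Linearity in $c'$ is clear. On one block, a product of three affine
functions has odd weight exactly when it contains the monomial
$x_1x_2x_3$. Hence
\[
|cc'c''|\equiv\sum_{\{k,l,m\}=\{1,2,3\}}\ip{u_ku_l'}{u_m''}\pmod2,
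\]
where the sum has six terms. This is the failure of additivity in $c$
of the first three terms of \eqref{eq:sigma80}. The other terms are
bilinear, so \eqref{eq:cocycle} holds.

Next, every nonzero $\mu\in\F_2^3$ satisfies
\begin{equation}\label{eq:indicator}
\mu_1\mu_2\mu_3+\sum_{k\le l}\mu_k\mu_l
=1+\prod_k(1+\mu_k)=1.
\end{equation}
For $c'=c$, the second line of \eqref{eq:sigma80} vanishes. By
\eqref{eq:indicator}, the first line counts the nonconstant blocks of
$c$, and so equals $|c|/4$ modulo two. Since
$\partial\Omega=\rho\Omega=\varnothing$, we also have
$\sigma(\one,c')=0$.

Finally, substituting $u_k=\mu_kd$ and $u_k'=\mu_kd'$ and using
\eqref{eq:indicator} gives \eqref{eq:rank-one}.
\end{proof}

By Lemma~\ref{lem:lift}, some lift of $C_{80}$ restricts to $\sigma$
on $C'$.

\begin{theorem}\label{thm:80}
Every lift of $C_{80}$ that restricts to $\sigma$ on $C'$ is an
extremal Type~II code of length $80$ and type $4^{25}2^{30}$.
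\end{theorem}
\begin{proof}
Let $c+2y$ be a word of the lift, with $c=b+\ell d$ as in
Lemma~\ref{lem:light}, and put $z=y\setminus c$. By
Lemma~\ref{lem:criterion}, it suffices to show that $|c|+4|z|>24$.
The function $\sigma$ is invariant under $i\mapsto i+1$, so we may
rotate the vertices freely.

We apply \eqref{eq:test} to two kinds of words. First, if an edge $g$
lies outside $b\cup d$, its block avoids $c$. By
\eqref{eq:rank-one}, the parity of $z$ on that block is
\begin{equation}\label{eq:pi}
\pi(g)=\ip{\partial b}g+\varepsilon X(g,d),
\end{equation}
where the first term treats $g$ as a pair of vertices. Second, let
$v$ be a vertex that lies on no edge of $b\setminus d$, and put
\[
c_v=a_v+\ell d_v,\qquad a_v=(d\cap d_v)\setminus b.
\]
This word is supported on the blocks of $d_v$. It is the complement
of $c$ on the blocks of $d\cap d_v$, and $c$ vanishes on the other
blocks of $d_v$. Thus $c_v$ avoids $c$, and
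\begin{equation}\label{eq:cv}
z\cdot c_v=\ip{\partial b}{\partial a_v}+\ip d{d_v}
+\varepsilon\bigl(X(b,d_v)+X(a_v,d)+\psi(d,d_v)\bigr).
\end{equation}

\smallskip
\noindent
\emph{1. Unions of blocks.}
Let $d=\varnothing$. By \eqref{eq:pi}, the word $z$ meets every block
of the cut $\delta\partial b$ outside $b$. There are six such blocks
if $\#b=1$. There are four if $\#b=2$, whether or not the two edges
meet. If $\#b=3$ and $\partial b\ne\varnothing$, there is at least
one, since a nonempty cut has at least four edges.

Otherwise $b$ is a triangle, which we may take to have vertices
$0,1,2$ or $0,1,3$. In both cases $4\in\rho b$. As $d=\varnothing$,
we are free to choose $\ell=x_1$, and \eqref{eq:cv} gives
$z\cdot c_4=1$. Hence $z\ne0$.

\smallskip
\noindent
\emph{2. Stars.}
Let $d=d_0$ and $S=\partial b\setminus\{0\}$. Let $E$ be the set of
edges $g$ within $\{1,2,3,4\}$ for which the right side of
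\eqref{eq:pi} is one. If $\varepsilon=0$, then $E$ is the cut defined
by $S$ on these four vertices. It is empty when $S$ is $\varnothing$
or $1234$, and has at least three edges otherwise. If
$\varepsilon=1$, then $E$ is the sum of this cut and $\{12,34\}$. It
has at least three edges except in the six cases below, whose last
row will be used in a moment:
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
S&\varnothing&1234&13&24&14&23\\ \hline
E&12,34&12,34&14,23&14,23&13,24&13,24\\
T&14&23&12&34&23&14
\end{array}
\end{equation}

Suppose first that $b\setminus d$ is a single edge $g$, so that
$|c|=24$. If $E$ has at least two edges, one of them differs from
$g$, and $z\ne0$. Otherwise $\varepsilon=0$ and $\partial b$ is
$\varnothing$ or $1234$. Choose $v\ne0$ outside $g$. If
$\partial b=1234$, then $0v\in b$ and $a_v=\varnothing$. In either
case \eqref{eq:cv} gives $z\cdot c_v=\ip{d_0}{d_v}=1$, so $z\ne0$.

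Now let $b\subseteq d$, so that $|c|=16$, and suppose that $|z|\le2$.
Then $E$ has at most two edges. It follows that $S$ has even size,
that $\partial b=S$, and that $b=\{0v:v\in S\}$. For $v\ne0$, the set
$a_v$ is empty if $v\in S$ and is $\{0v\}$ otherwise. In both cases
$\ip{\partial b}{\partial a_v}=X(a_v,d_0)=0$, so
\[
z\cdot c_v=1+\varepsilon\bigl(X(b,d_v)+\psi(d_0,d_v)\bigr).
\]

If $\varepsilon=0$, then $E$ is empty. Thus $z$ lies either in a
single block outside $d_0$ or in at most two blocks of $d_0$. Some
vertex $v\ne0$ lies on none of these edges. Then $z\cdot c_v=0$, a
contradiction.

If $\varepsilon=1$, then $E$ consists of two disjoint edges, and $z$
has one coordinate in each of their blocks. For an edge $vw\in E$,
the words $c_v$ and $c_w$ agree on both blocks, so
$z\cdot c_v=z\cdot c_w$. On the other hand, the vertices $v\ne0$ with
$z\cdot c_v=1$ form the set $T=\{1,4\}+\rho b$, which is listed in
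\eqref{eq:table}. In every column, $T$ contains exactly one end of
each edge of $E$. This is again a contradiction.

\smallskip
\noindent
\emph{3. Cuts with six edges.}
Let $d=\delta P$, where $P$ is $01$ or $02$, and let $R$ be the set
of the other three vertices. Here $|c|=24$. Suppose that $z=0$. Then
\eqref{eq:pi} gives
\[
\ip{\partial b}g=\varepsilon\ip{\rho g}P
\]
for $g=P$ and for the three edges within $R$. The right side vanishes
unless $\varepsilon=1$, $P=01$ and $g\in\{23,34\}$. In particular,
$\partial b$ meets $P$, and hence also $R$, in an even number of
vertices. Therefore $\partial b\cap R=\{2,4\}$ if $\varepsilon=1$ and
$P=01$, and $\partial b\cap R=\varnothing$ otherwise.

We evaluate \eqref{eq:cv} at $v=0$. For $r\in R$, put $n_r=1$ if
$0r\notin b$ and $n_r=0$ otherwise. The vertex $0$ has degree three
in $d$. Hence $\ip d{d_0}=1$, and $0$ lies in exactly one of
$\partial b$ and $\partial a_0$. It follows that
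\[
\ip{\partial b}{\partial a_0}=\sum_{r\in\partial b\cap R}n_r.
\]
If $\varepsilon=0$, this already gives $z\cdot c_0=1$.

Let $\varepsilon=1$. Since $34\notin d$, we have $X(b,d_0)=1$ exactly
when $12\in b$. For $P=01$, the condition $2\in\partial b$ says that
$b$ contains exactly one of $02$ and $12$. For $P=02$, the condition
$1\notin\partial b$ says that $b$ contains both or neither of $01$
and $12$. The five terms of \eqref{eq:cv} are therefore
\[
\begin{array}{c|ccccc}
P&\ip{\partial b}{\partial a_0}&\ip d{d_0}&X(b,d_0)&X(a_0,d)
&\psi(d,d_0)\\ \hline
01&n_2+n_4&1&n_2&n_4&0\\
02&0&1&1+n_1&n_1&1
\end{array}
\]
Each row has sum one. Thus $z\cdot c_0=1$ in every case, contrary to
$z=0$.
\end{proof}

\end{document}
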